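\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{{}^{t}}
\DeclareMathOperator{\im}{Im}

\newtheorem{introthm}{Theorem}
\newtheorem{introconj}[introthm]{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{notn}[lem]{Notation}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title[Canonical bundles of general hypersurfaces in abelian varieties]{Very ampleness of the canonical bundle of general hypersurfaces in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
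We determine the polarization types for which a general ample hypersurface in a complex abelian variety of dimension $g\geq 3$ is embedded by its canonical system. This happens exactly when the type $(d_1,\dots,d_g)$ satisfies $d_1\cdots d_g\geq g+1$ and is different from $(1,2,2)$. Thus a conjecture of Catanese and Cesarano holds with exactly one exception. In the exceptional case, for which very ampleness had been claimed, the canonical map of a general surface is an immersion which identifies a finite, non-zero number of pairs of points.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth ample hypersurface in a complex abelian variety $A$ of dimension $g$. Let $(d_1,\dots,d_g)$ be the type of the polarization it defines, and put $d=d_1\cdots d_g$. The canonical system of $X$ gives a finite morphism $\Phi_X\colon X\to\PR^{d+g-2}$. Our main result says when this morphism is an embedding for a general pair $(A,X)$.

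\begin{introthm}\label{main}
Let $g\geq3$, and let $(A,X)$ be a general pair of type $(d_1,\dots,d_g)$. Then $\Phi_X$ is an embedding if and only if
\[
d\geq g+1\qquad\text{and}\qquad (d_1,\dots,d_g)\neq(1,2,2).
\]
\end{introthm}

The problem was raised by Cesarano \cite{Ces}, in connection with the existence of irregular canonical surfaces in $\PR^5$. Catanese and Schreyer \cite{CS} had shown that $\Phi_X$ is in general birational onto its image for the type $(1,1,2)$. Catanese and Cesarano \cite{CC} extended this to every non-principal type (see \cite{Cat} for another proof), which settles the case $g=2$. They also showed that, for $g\ge3$, an embedding can exist only if $d\geq g+1$, and they proposed the converse.

\begin{introconj}[Catanese--Cesarano]\label{conj}
If $d\geq g+1$, then $\Phi_X$ is an embedding for a general pair $(A,X)$.
\end{introconj}

The conjecture is clear when $\mathcal O_A(X)$ is very ample. This covers the types in the theorems of Lefschetz and Ohbuchi, and also, by Debarre, Hulek and Spandaw \cite{DHS}, the types $(1,\dots,1,d)$ with $d>2^g$. The other evidence given in \cite{CC} is the main theorem of \cite{Ces}, which asserts the conjecture for the type $(1,2,2)$. The type $(1,1,4)$ is left open in both papers.

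Theorem \ref{main} proves Conjecture \ref{conj} for every type other than $(1,2,2)$. It also contradicts the main theorem of \cite{Ces}, which has to be replaced by the following statement.

\begin{introthm}\label{exc}
No smooth surface of type $(1,2,2)$ in an abelian threefold has very ample canonical bundle. For a general such surface, the canonical map is an immersion, and it identifies a finite, non-zero number of pairs of points.
\end{introthm}

The assertion on the differential is already in \cite[Theorem 2.4]{Ces}. In Remark \ref{gap} we locate the step of \cite{Ces} at which the identified pairs are missed. The application drawn there remains true: by Theorem \ref{main}, general surfaces of type $(1,1,4)$ are canonically embedded in $\PR^5$, and they have $p_g=6$, $q=3$ and $K^2=24$.

\medskip
The paper is organized as follows.

In Section \ref{s1} we attach a space of linear conditions on $X$ to every pair of points, and to every tangent vector, which the linear system $|X|$ does not separate. The task is to show that those which impose $r$ conditions depend on at most $r-1$ parameters.

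Section \ref{s2} contains the main tool. It is a cohomological inequality which gives this bound for the difference of the two points, along any complete family of pairs avoiding the base locus.

To apply it we need to know the base locus when $d\geq g+1$. This is the subject of Section \ref{s3}.

Section \ref{s4} deals with pairs of distinct points. Section \ref{s5} deals with tangent vectors, by induction on $g$: a degeneration turns a tangent vector into a pair of points on a $\PR^1$-bundle, where the inequality applies again.

In Section \ref{s6} we construct the identified pairs for the type $(1,2,2)$. The proofs of Theorems \ref{main} and \ref{exc} are completed in Section \ref{s7}.

\section{Preliminaries and notation}\label{s1}

Let $V=\C^g$ and $D=\operatorname{diag}(d_1,\dots,d_g)$. For $\tau$ in the Siegel space $\HH_g$, put $\Lambda=\tau\Z^g\oplus D\Z^g$ and $A=A_\tau=V/\Lambda$. The functions
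\[
\theta_c(\tau,z)=\sum_{m\in c+\Z^g}\exp(\pi i\,\tr m\tau m+2\pi i\,\tr mz),\qquad c\in D^{-1}\Z^g/\Z^g,
\]
form a basis of the sections of a line bundle $L$ of type $(d_1,\dots,d_g)$. We use them to identify $H^0(A,L)$ with a fixed vector space $W$ of dimension $d$. We write $\Theta(z)\in W^*$ for the evaluation at $z$, so that
\[
\Theta(z+\tau m+Dm')=\exp(-\pi i\,\tr m\tau m-2\pi i\,\tr mz)\,\Theta(z).
\]
Projective spaces consist of lines, and $\phi=[\Theta]\colon A\dashrightarrow\PR(W^*)$ is the map given by $|L|$. Every $s\in W$ satisfies the heat equations
\begin{equation}\label{heat}
\partial_\xi^2s=4\pi i\,\delta_\xi s\qquad(\xi\in V),
\end{equation}
where $\delta_\xi$ is the derivative with respect to $\tau$ in the direction $\xi\,\tr\xi$.

We call a parameter \emph{generic} if it lies outside a suitable set of measure zero. For generic $\tau$ the variety $A$ is simple, and its N\'eron--Severi group is generated by $c_1(L)/d_1$. If moreover $d_1=1$, all members of $|L|$ are reduced and irreducible.

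\begin{rmk}\label{classical}
Let $\tau$ be generic and $d_1\geq2$. By the theorems of Lefschetz and Ohbuchi, $L$ is very ample unless its type is $(2,\dots,2)$. In that case $\phi$ is a morphism which induces an embedding of $A/\pm1$. See \cite[Sections 4.3, 4.5 and 4.8]{BL}.
\end{rmk}

The following construction lets us treat points and tangent vectors together.

\begin{defn}
For $v\in V\setminus\{0\}$, let $\pi\colon P_v\to A$ be the $\PR^1$-bundle obtained from $V\times\PR^1$ by the identifications
\[
(z,[c_0:c_1])\sim(z+\tau m+Dm',[c_0+2\pi i(\tr mv)c_1:c_1]).
\]
The function
\[
E(z,c_0,c_1)=c_0\Theta(z)+c_1\partial_v\Theta(z)\in W^*
\]
defines a rational map $\phi_v\colon P_v\dashrightarrow\PR(W^*)$. Its components are sections of the tautological line bundle, which is ample because $P_v$ is the projectivization of an extension of $L$ by $L$. A \emph{base point} is a zero of $E$. We identify $A$ with the section at infinity $\{c_1=0\}$, on which $\phi_v=\phi$.

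The complement of this section is a commutative algebraic group $G_v$, with Lie algebra $\g=V\oplus\C$ and coordinates $z$ and $c=c_0/c_1$. It acts on $P_v$ by
\[
(z,c_0,c_1)+(w,\varepsilon)=(z+w,c_0+\varepsilon c_1,c_1).
\]
We denote by $\xi E$ the derivative of $E$ along $\xi\in\g$. For $p\in P_v$ we put
\[
J(p)=\langle E(p),\ \xi E(p):\xi\in\g\rangle\subseteq W^*.
\]
A \emph{double pair} is a pair $(p,p')$ of points of $P_v$, neither of them a base point, such that $E(p)=\lambda E(p')$ for some $\lambda\in\C^*$. For such a pair we put
\[
U(p,p')=\langle E(p),\ \xi E(p)-\lambda\,\xi E(p'):\xi\in\g\rangle\subseteq W^*,
\]
and we call $\dim U(p,p')$ its \emph{rank}. Finally, we put $a(p,p')=\pi(p')-\pi(p)\in A$.
\end{defn}

These subspaces do not depend on the representatives of the points, and their dimensions are lower semicontinuous. We have $U(p,p')=U(p',p)$. For points of $A$ they do not depend on $v$; for instance, $J(x)$ is spanned by $\Theta(x)$ and its first derivatives. A \emph{family} of double pairs will be an irreducible, locally closed algebraic set of double pairs.

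\begin{lem}\label{criterion}
Let $X=\{s=0\}$ be smooth.
\begin{enumerate}
\item If $x\neq y$ and $\Phi_X(x)=\Phi_X(y)$, then either $x,y$ are base points and $ds(x),ds(y)$ are proportional, or $(x,y)$ is a double pair.
\item A double pair $(x,y)\in A\times A$ lies on $X$ and is identified by $\Phi_X$ if and only if $s$ annihilates $U(x,y)$.
\item If $d\Phi_X$ kills a non-zero vector $v\in T_xX$, then $s$ annihilates $J(p)$ for some base point $p\in G_v$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Proposition 1.1]{Ces}, the canonical sections of $X$ are spanned by $W$ and the first derivatives of $s$. Hence $\Phi_X=[\Theta,ds]$, as a map to a linear subspace of $\PR(W^*\oplus V^*)$. This gives (1) and (2). In (3) there is $c\in\C$ such that $(c+\partial_v)(\Theta,ds)$ vanishes at $x$, and we take $p=(x,[c:1])$.
\end{proof}

The second part of the next lemma is an argument from \cite[Section 2]{DHS}. We put $Y=\im\tau$.

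\begin{lem}\label{curves}
Let $A$ be simple.
\begin{enumerate}
\item The group $G_v$ contains no complete curve.
\item If a complete curve in $A\times A$ consists of double pairs with a fixed difference $a$, then $a$ is a torsion point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $c-2\pi i\,\tr vY^{-1}\im z$ is well defined and pluriharmonic on $G_v$, so it is constant on a complete curve. Applying $\bar\partial$, we find that $\tr vY^{-1}d\bar z$ vanishes on the image of the curve in $A$. This is impossible, since that image is a curve which generates $A$.

(2) The bundle $t_a^*L\otimes L^{-1}$ is trivial on the normalization $C$ of the first projection of the curve. The kernel of $\operatorname{Pic}^0A\to\operatorname{Pic}^0C$ is finite.
\end{proof}

\begin{notn}[Degenerations]\label{deg}
Suppose that $d_1=\dots=d_h=1$, and put $n=g-h$. As in \cite{DHS}, we shall degenerate $A$ along these $h$ directions. Write
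\[
\tau=\begin{pmatrix}\tau'&\tr w\\ w&\tau_B\end{pmatrix},
\]
where $\tau_B\in\HH_n$ defines an abelian variety $B$ of type $(d_{h+1},\dots,d_g)$. The space $W$ is the same for $A$ and $B$. For $(\zeta,z)\in\C^h\times\C^n$ we have
\begin{equation}\label{FJ}
\Theta_A(\zeta,z)=\sum_{k\in\Z^h}\exp(\pi i\,\tr k\tau'k+2\pi i\,\tr k\zeta)\,\Theta_B(z+wk).
\end{equation}
If $h=1$, we put $t_\pm=\exp(\pi i\tau'\pm2\pi i\zeta)$, and \eqref{FJ} becomes
\begin{equation}\label{FJ1}
\begin{split}
\Theta_A&=\sum_{k\in\Z}t_+^{k(k+1)/2}\,t_-^{k(k-1)/2}\,\Theta_B(z+kw)\\
&=\Theta_B(z)+t_+\Theta_B(z+w)+t_-\Theta_B(z-w)+\cdots.
\end{split}
\end{equation}
This series is holomorphic in all its variables for $|t_+t_-|$ small. The omitted terms are divisible by $t_+t_-=\exp(2\pi i\tau')$.

Fix $w$ and $\tau_B$, and let $\im\tau'\to\infty$. Using the fundamental domain centered at the origin, we can represent every point of $A$ with $z$ and $t_\pm$ bounded. So every sequence of points has a subsequence which converges to a point $(t_+,t_-,z)$ with $t_+t_-=0$.
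\end{notn}

\section{On the rank of a family of double pairs}\label{s2}

In this section $(A,L)$ is arbitrary. We begin with two local observations.

\begin{lem}\label{tangent}
Let $G$ be $A$ or $G_v$, and let $Z\subseteq G\times G$ be a family of double pairs of rank at most $r$. Suppose that the differences $p'-p\in G$ fill a set of dimension $k$. Then
\[
\dim\bigl(J(p)+J(p')\bigr)\leq r+\dim G-k
\]
at every point of the closure $\overline Z\subseteq P_v\times P_v$.
\end{lem}

\begin{proof}
By semicontinuity it is enough to consider a general point of $Z$. Let $(\xi,\xi')$ be a tangent vector to $Z$ there. Differentiating $E(p)=\lambda E(p')$ gives $\xi E(p)-\lambda\xi'E(p')\in\langle E(p)\rangle$. Hence $(\xi'-\xi)E(p')\in U(p,p')$. The vectors $\xi'-\xi$ form a $k$-dimensional subspace of $\operatorname{Lie}G$, and $J(p)+J(p')$ is spanned by $U(p,p')$ and the vectors $\eta E(p')$ with $\eta\in\operatorname{Lie}G$.
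\end{proof}

\begin{lem}\label{limit}
Let $(p,p')$ be a limit of double pairs of rank at most $r$. If $p$ is a base point and $p'$ is not, then $\dim J(p)\leq r$.
\end{lem}

\begin{proof}
The factor $\lambda$ tends to $0$, so the generators of $U$ tend to those of $J(p)$.
\end{proof}

The next statement is global. Its proof is in the spirit of Bott's vanishing theorem \cite{Bott}: we represent a class by forms whose high wedge powers vanish pointwise.

\begin{prop}\label{rank}
Let $Z\subseteq P_v\times P_v$ be a complete family of double pairs of rank at most $r$. Then $\dim a(Z)\leq r-1$.
\end{prop}

\begin{proof}
Fix a hermitian product $(\ ,\ )$ on $W^*$, linear in the first variable. The function $\log\|E\|^2-2\pi\,\tr(\im z)Y^{-1}\im z$ is invariant under the periods. It changes by a constant when $(c_0,c_1)$ is rescaled. Hence, for $\xi\in V$, its derivative
\[
F_\xi=\frac{(\xi E,E)}{\|E\|^2}+2\pi i\,\tr\xi Y^{-1}\im z
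\]
is a well defined $C^\infty$ function on the complement of the base locus in $P_v$.

Let $\widetilde Z$ be a projective desingularization of $Z$. Choose local holomorphic representatives of $p$ and $p'$ on $\widetilde Z$, and put $u_\xi=\xi E(p)-\lambda\,\xi E(p')$. Then
\[
\bar\partial\bigl(F_\xi(p)-F_\xi(p')\bigr)=\beta_\xi+\pi\,a^*(\tr\xi Y^{-1}d\bar z),
\qquad\text{where}\quad
\beta_\xi=\bar\partial\,\frac{(u_\xi,E(p))}{\|E(p)\|^2}.
\]
So $\beta_\xi$ is a global $\bar\partial$-closed form, cohomologous to $-\pi\,a^*(\tr\xi Y^{-1}d\bar z)$.

Since $u_\xi$ is holomorphic, the value of $\beta_\xi$ at a point is a linear function of the value of $u_\xi$ at that point. This linear function kills $E(p)$, because $\bar\partial 1=0$. At each point, therefore, the forms $\beta_\xi$ span a space of dimension at most $\dim U/\langle E(p)\rangle\leq r-1$, and the wedge product of any $r$ of them vanishes.

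It follows that $a^*\bar\omega$ is $\bar\partial$-exact for every holomorphic $r$-form $\omega$ on $A$. By Hodge theory $a^*\omega=0$, and so $\dim a(Z)<r$.
\end{proof}

\section{On the base locus of a general polarization}\label{s3}

Throughout Sections \ref{s3}, \ref{s4} and \ref{s5} we assume that $d\geq g+1$. We call a type \emph{special} if it has the form $(1,\dots,1,2,\dots,2)$, with both values occurring. We shall see that only the special types have base points for generic $\tau$. The type $(1,\dots,1,d)$ is treated in \cite{DHS}, and the type $(1,2,\dots,2)$ was studied by Nagaraj and Ramanan \cite{NR}.

\begin{lem}\label{circuits}
Let $N\subseteq\PR^{d-1}$ be an irreducible non-degenerate projective variety of dimension $n\geq1$ which contains no rational curve. For $1\leq h\leq d-1-n$, the linearly dependent $(h+1)$-tuples of distinct points of $N$ form a set of dimension less than $hn$.
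\end{lem}

\begin{proof}
The set is empty for $h=1$, and we argue by induction on $h$. Tuples with a dependent proper subset are covered by the inductive hypothesis. Call the other dependent tuples \emph{circuits}, and suppose that the set of circuits has an irreducible component $Z$ of dimension at least $hn$.

Let $S\subseteq N^h$ be the closure of the image of $Z$ under $(p_0,\dots,p_h)\mapsto(p_0,\dots,p_{h-1})$. Since $h\leq\operatorname{codim}N$, the general position theorem \cite[Chapter III]{ACGH} shows that the span of $h$ general points of $N$ contains no other point of $N$. Hence $S\neq N^h$, and the general fibre of $Z\to S$ has dimension $j\geq1$. Since $S\ne N^h$, we may also renumber the points so that the projection of $S$ which forgets $p_0$ has general fibres of dimension at most $n-1$.

Take a general circuit in $Z$. Let $F\subseteq N\cap\langle p_0,\dots,p_{h-1}\rangle$ be the closure of its fibre over $S$, and consider the hyperplane $\Pi=\langle p_1,\dots,p_{h-1}\rangle$ of this span. All components of $F\cap\Pi$ have dimension at least $j-1$. If $F\cap\Pi$ contained a point other than $p_1,\dots,p_{h-1}$, the dependent $h$-tuples $(p_1,\dots,p_{h-1},p)$ of distinct points would form a set of dimension at least
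\[
\dim S-(n-1)+(j-1)\geq(h-1)n.
\]
This contradicts the inductive hypothesis. So $j=1$ and $F\cap\Pi\subseteq\{p_1,\dots,p_{h-1}\}$.

Let $C$ be a component of $F$ through $p_h$. It meets $\Pi$, say at $p_1$. Moving $p_1$ and $p_h$ along $C$ gives an irreducible set of circuits with the same span. This set lies in $Z$, since our circuit lies on no other component. The preceding paragraph therefore applies when $p_1$ is replaced by a general $p\in C$. Thus the hyperplane $\langle p,p_2,\dots,p_{h-1}\rangle$ meets $C$ only at $p$ and at some of the fixed points $p_2,\dots,p_{h-1}$.

The intersection multiplicities are the same for infinitely many $p$. So, for some $m>0$, infinitely many divisors $mp$ on the normalization of $C$ are linearly equivalent. Then $C$ is rational, a contradiction.
\end{proof}

\begin{prop}\label{bpf}
If the type is not special and $\tau$ is generic, then $|L|$ has no base points.
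\end{prop}

\begin{proof}
By Remark \ref{classical} we may assume that exactly $h\geq1$ of the $d_i$ are equal to $1$. We use Notation \ref{deg} with $\tau_B$ generic. Then $\Theta_B$ embeds $B$, and $h\leq d-1-n$.

By Lemma \ref{circuits}, for $l\leq h$ the dependent tuples in $B^{l+1}$ do not dominate the quotient of $B^{l+1}$ by the diagonal. Hence a generic $w$ has the following property: for all $z$ and all affinely independent $k_0,\dots,k_l\in\Z^h$, the vectors $\Theta_B(z+wk_i)$ are linearly independent.

Choose a positive definite form $Q$ on $\R^h$ whose Delaunay cells are simplices, for instance Voronoi's principal form $Q[k]=\sum k_i^2+\sum_{i<j}(k_i-k_j)^2$ \cite{Vor}. This means that the lattice points closest to any given point of $\R^h$ are affinely independent. Put $\tau'=itQ$ with $t\gg0$.

The set of $\tau$ for which $|L|$ has a base point is analytic. If the proposition fails, there is therefore a base point $(\zeta_t,z_t)$ for every large $t$. We can take $z_t$ bounded and $\zeta_t=itQ\beta_t+O(1)$, with $\beta_t\in\R^h$ bounded. Up to a common factor, the coefficients in \eqref{FJ} have absolute value
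\[
\exp\bigl(-\pi tQ[k+\beta_t]+O(|k|)\bigr),
\]
while $\|\Theta_B(z_t+wk)\|\leq\exp O(1+|k|^2)$. Divide by the largest coefficient, and let $t\to\infty$ along a sequence for which $z_t$, $\beta_t$ and all the normalized coefficients converge. By dominated convergence we obtain a non-trivial relation $\sum u_k\Theta_B(z+wk)=0$. It involves only lattice points closest to $-\lim\beta_t$, which contradicts the choice of $w$.
\end{proof}

\begin{notn}
Suppose that all $d_i$ are $1$ or $2$, so that $\Theta$ is even. We identify $A[2]$ with $\Lambda/2\Lambda$, and we put $\chi(\tau m+Dm')=\tr mDm'\bmod 2$. For $b=\frac12(\tau m+Dm')$ and $s\in W$, the function
\[
s^b(\tau,z)=\exp\bigl(\tfrac{\pi i}4\,\tr m\tau m+\pi i\,\tr mz\bigr)\,s(\tau,z+b)
\]
satisfies \eqref{heat} and has parity $\chi(b)$ in $z$. The \emph{odd} points, those with $\chi(b)=1$, are therefore base points. Near such a point we always trivialize $L$ so that its sections are the odd functions $s^b$.
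\end{notn}

\begin{prop}\label{special}
If the type is special and $\tau$ is generic, then the base scheme of $|L|$ is reduced and consists of the odd points.
\end{prop}

The proof is by induction, and it uses the following consequences of the statement.

\begin{lem}\label{structure}
Suppose that Proposition \ref{special} holds for a given special type, and let $\tau$ be generic.
\begin{enumerate}
\item The $g$-dimensional spaces $J(b)$, for $b$ a base point, are pairwise distinct.
\item At each base point, some section has multiplicity exactly $3$.
\item The map $\phi$ is generically finite.
\item Let $Z\subseteq A\times A$ be a family of double pairs of dimension at least $g$. Then $\dim Z=g$, and $Z$ dominates both factors. Either $y=\pm x$ on $Z$, or $d=g+1$ and $\overline Z\supseteq\{b\}\times X_b$ for every base point $b$. Here $X_b$ is the unique member of $|L|$ which is singular at $b$.
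\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $b\sim b'$ if $J(b)=J(b')$ for generic $\tau$. This relation is invariant under the automorphisms of $\Lambda$ which preserve the alternating form $\langle\ ,\ \rangle$ and $\chi$, since these only change the marking of $(A,L)$. It is also invariant under translation by $K=K(L)$, which is the radical of $\langle\ ,\ \rangle$ on $\Lambda/2\Lambda$. Write $\Lambda=\Lambda_1\oplus\Lambda_2$ according to the values of the $d_i$. Then $K=\Lambda_2/2\Lambda_2$, and $\chi$ vanishes on $K$.

Suppose first that $b\sim b+\kappa$ with $0\neq\kappa\in K$. After a translation, $b$ comes from $\Lambda_1$. The group $\operatorname{Sp}(\Lambda_2)$ fixes $b$ and is transitive on $K\setminus\{0\}$, so $b\sim b+\kappa$ for all $\kappa\in K$. Then $J(b)$ is invariant under the theta group, which acts irreducibly on $W^*$ \cite[Section 6.4]{BL}. This is impossible, since $0<g<d$.

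Suppose now that $b\sim b'$ with $b-b'\notin K$. There is $\lambda$ with $\chi(\lambda)=1$, $\langle b,\lambda\rangle=0$ and $\langle b',\lambda\rangle=1$ modulo $2$. Indeed, if $\langle b,b'\rangle=1$ we take $\lambda=b$. Otherwise we solve the two linear conditions, and add $b$ to the solution if necessary. For $\kappa\in K$, the transvection along a lift of $\lambda+\kappa$ preserves $\chi$, fixes $b$, and sends $b'$ to $b'+\lambda+\kappa$. Hence $b'+\lambda\sim b'+\lambda+\kappa$ for all $\kappa$, which we have just excluded.

(2) The sections singular at $b$ form a subbundle of the trivial bundle $W$, of rank $d-g>0$, over a dense open subset of $\HH_g$. Suppose that their cubic terms always vanish. Let $s_\tau$ be a local section of this subbundle. Differentiating $d_zs_\tau^b(\tau,0)=0$ with respect to $\tau$ and using \eqref{heat}, we see that the derivatives of $\tau\mapsto s_\tau\in W$ also lie in the subbundle. So the subbundle is constant, and there is a fixed $s\neq0$ with $d_zs^b(\tau,0)\equiv0$. By \eqref{heat}, all derivatives of odd order of the odd function $s^b$ vanish at $0$. This is absurd.

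(3) Let $\widetilde A$ be the blow-up of the base points, and let $\tilde\phi$ be the induced morphism. It maps the exceptional divisor $F_b$ isomorphically onto $\PR J(b)$. A positive-dimensional subvariety contracted by $\tilde\phi$ must meet $\bigcup F_b$, because $L$ is ample, and it does so in a finite set. Hence it is a curve, and its image lies in some $\PR J(b)$. These proper subspaces do not contain the image of $\tilde\phi$, and (3) follows.

(4) We make two observations. First, $\phi^{-1}\PR J(b)$ is cut out by the sections singular at $b$. All members of $|L|$ are irreducible, so this set contains a divisor only if $d=g+1$, and the divisor is then $X_b$.

Second, let $u$ be a general point of $F_b$. By (1), no other point of $\bigcup F_{b'}$ has the same image as $u$. Choose sections $f_1,\dots,f_g$ which are local coordinates at $b$, and a section $s$ whose leading form in these coordinates is a cubic $C$. Writing $f=t\cdot(1,u_2,\dots,u_g)$, we see that
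\[
s/f_1=t^2\,C(1,u_2,\dots,u_g)+O(t^4)
\]
is an even function of $t$. So near $u$ the fibres of $\tilde\phi$ are exactly the orbits of $\pm1$.

If $Z$ dominates one factor, then by (3) it has dimension $g$ and dominates both. Suppose that it dominates neither. The fibres of both projections are then curves, and the first projection of $Z$ is a divisor covered by contracted curves. Hence $d=g+1$, and some $X_b$ is contracted to a variety of smaller dimension. A general point of $\PR J(b)$ then has a single preimage in $\widetilde A$. So $\tilde\phi\colon\widetilde A\to\PR^g$ has degree $2$, and $A/\pm1$ is rational. This is impossible, because the holomorphic $2$-forms of $A$ are invariant under $\pm1$.

Thus, for general $u\in F_b$, the closure of $Z$ in $\widetilde A\times\widetilde A$ contains a point $(u,y)$. If $y$ lies on an exceptional divisor, then $y=u$, and the second observation shows that $y=\pm x$ on $Z$. Otherwise the points $y$ fill a divisor in $\phi^{-1}\PR J(b)$, and the first observation concludes the proof.
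\end{proof}

\begin{proof}[Proof of Proposition \ref{special}]
We use Notation \ref{deg} with $h=1$ and $\tau_B$ generic. The type of $B$ is special or $(2,\dots,2)$, and $d\geq n+2$. If $B$ has $N$ odd points, then $A$ has $3N+(4^n-N)=4^n+2N$. By semicontinuity, it is enough to find one $\tau$ for which the base scheme has length at most $4^n+2N$.

Take $w$ generic, and consider the zeros of \eqref{FJ1} on $\{t_+t_-=0\}$. A period of $A$ identifies $(t_+,t_-,z)$ with $(1/t_-,t_+t_-^2,z-w)$ when $t_-\neq0$. So we may suppose that $t_-=0$.

If $t_+\neq0$, then $(z,z+w)$ is a double pair, because $w$ is not a torsion point. By induction and Lemma \ref{structure}(4), or by Remark \ref{classical}, we have $2z+w=0$ in $B$. Modulo periods this gives $4^n$ points. At each of them, the derivatives of \eqref{FJ1} with respect to $t_+$ and $z$ span $J(z)$, since $\Theta_B$ is even. This space has dimension $n+1$, because $z$ is a general point of $B$. So, for a fixed small value of $t_+t_-$, there is a single reduced zero nearby.

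If $t_+=0$, then $z=b$ is one of the $N$ base points on $B$. The vector $\Theta_B(b+w)$ does not lie in $J(b)$, and $\Theta_B(b-w)$ is a non-zero multiple of it. Hence $n+1$ of the equations define a smooth curve on which both $t_+$ and $t_-$ are local parameters. Fixing the value of $t_+t_-$ cuts out a scheme of length $2$ on this curve.

For $\im\tau'\gg0$, every base point on $A$ has a representative near one of these points. This gives the required bound.
\end{proof}

\section{On pairs of distinct points}\label{s4}

\begin{prop}\label{pairs}
Let $\tau$ be generic, and let $Z\subseteq A\times A$ be a family of double pairs of rank at most $r$. Suppose that $a(Z)$ is not a torsion point. Then $\dim Z\leq r-1$, except for the type $(1,2,2)$, where $\dim Z\leq r$.
\end{prop}

\begin{proof}
Suppose that $\dim Z\geq r$. Let $T\subseteq\overline Z$ be the set of pairs which involve a base point.

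Assume first that $T$ consists only of pairs of distinct base points. The differences of such pairs are torsion points. By Lemma \ref{curves}(2), the fibres of $a\colon\overline Z\to A$ over non-torsion points are finite, so $\dim a(Z)=\dim Z\geq r$. Proposition \ref{rank} then shows that $T$ contains some pair $(b,b')$. Lemma \ref{tangent} gives $\dim(J(b)+J(b'))\leq g$, which contradicts Lemma \ref{structure}(1).

So the type is special, and $T$ contains either a pair with exactly one base point or a pair $(b,b)$. We claim that $r\geq g$. In the first case this is Lemma \ref{limit}. In the second case, let $f=(f_1,\dots,f_g)$ be sections which are local coordinates at $b$. Regard their Jacobian matrix $\partial f/\partial z$ as a function $M(f)$. Take $(x,y)\in Z$ near $(b,b)$ with $x\neq y$. Exchanging the points if necessary, we have $f(x)=\lambda f(y)$ with $|\lambda|\leq1$ and $\lambda\neq1$. For $f=f(y)$, the matrix
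\[
M(\lambda f)-\lambda M(f)=(1-\lambda)\bigl(M(f)+O(|f|)\bigr)
\]
is invertible. So $(x,y)$ has rank at least $g$, and the claim follows.

By Lemma \ref{structure}(4) we now have $\dim Z=r=g$, and $Z$ dominates both factors. For general $x$ we have $\dim J(x)=g+1$. Hence $a(\overline Z)\neq A$, by Lemma \ref{tangent}. In particular $\overline Z$ is not the antidiagonal, and by hypothesis it is not the diagonal.

It follows from Lemma \ref{structure}(4) that $d=g+1$ and $a(\overline Z)=X_b-b$ for every base point $b$. So any two base points differ by an element of $K(L)$. If $d_2=1$, this fails for the odd points $\frac12(\tau e_1+e_1)$ and $\frac12(\tau e_2+e_2)$. Therefore $d_2=2$ and $g+1=d=2^{g-1}$, which means that the type is $(1,2,2)$.
\end{proof}

Torsion differences are excluded by the heat equation, used in the manner of Andreotti and Mayer \cite{AM}.

\begin{lem}\label{torsion}
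Let $g\geq2$, let $(\tau,s)$ be generic, and put $X=\{s=0\}$. Then $X$ is smooth, and it is transverse to $X-a$ for every torsion point $a\neq0$.
\end{lem}

\begin{proof}
The base scheme is finite and reduced, so $X$ is smooth by Bertini's theorem. Being ample, it is also irreducible. The finite group $K(L)$ acts faithfully on $|L|$, so $X\neq X-a$.

Write $a=\tau a'+a''$ with $a',a''\in\Q^g$. By Fubini's theorem we may fix $s,a',a''$ and vary $\tau$. The divisor $X-a$ is defined by
\[
s_a=\exp(\pi i\,\tr a'\tau a'+2\pi i\,\tr a'z)\,s(\tau,z+\tau a'+a''),
\]
which also satisfies \eqref{heat}. Suppose that there is a point of tangency for a set of $\tau$ of positive measure. By Sard's theorem, there is one, $x(\tau)$, which depends holomorphically on $\tau$ in some open set.

We may assume that $\partial s/\partial z_g\neq0$ at $x(\tau)$. Put $z'=(z_1,\dots,z_{g-1})$, and write $s_a=us+k(\tau,z')$ by Weierstrass division. The function $k$ is not zero, and it vanishes along $z'=x'(\tau)$ to some order $\mu\geq2$.

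Take a point of $X$ near $x(\tau)$, and any $\xi'\in\C^{g-1}$. Let $\xi=(\xi',\xi_g)$ be the corresponding tangent vector to $X$ at this point. The operator $\partial_\xi^2-4\pi i\delta_\xi$ kills $s$ and $s_a$. Its value on $us$ at our point is $2\,\partial_\xi u\,\partial_\xi s=0$. Hence
\[
\partial_{\xi'}^2k=4\pi i\,\delta_\xi k,
\]
where $\xi$ depends holomorphically on $(\tau,z')$. The right-hand side vanishes to order at least $\mu-1$ along $z'=x'(\tau)$. So all second derivatives of the leading form of $k$ vanish, which is impossible for $\mu\geq2$.
\end{proof}

\section{On tangent vectors}\label{s5}

The varieties $P_v$, for $[v]\in\PR(V)$, form a $\PR^1$-bundle over $A\times\PR(V)$. Let $R$ be the set of all base points in this bundle. Let $R_r\subseteq R$ be the closed subset where $\dim J(p)\leq r$. This section is devoted to the following counterpart of Proposition \ref{pairs}, which has no exception.

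\begin{prop}\label{vectors}
For generic $\tau$, the set $R_0$ is empty, and $\dim R_r\leq r-1$ for all $r\geq1$.
\end{prop}

We call $v$ \emph{ordinary} if $\phi_v$ has only finitely many base points.

\begin{lem}\label{basev}
Let $\tau$ be generic and $v\neq0$.
\begin{enumerate}
\item The base points of $\phi_v$ with $\dim J(p)\leq g-1$ lie in $G_v$ and are finite in number.
\item The base locus of $\phi_v$ has dimension at most $1$, and a general $v$ is ordinary.
\item At a general point of $G_v$, and at a general point of $A$, we have $\dim J(p)\geq g+1$.
\item If $d_1\geq2$, then $R_g$ is empty.
\end{enumerate}
\end{lem}

\begin{proof}
By Section \ref{s3} there are finitely many base points at infinity, and $\dim J=g$ at each of them. Together with Lemma \ref{curves}(1), this proves (1). It also shows that a positive-dimensional component of the base locus is a curve through some base point $b\in A$.

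Near $b$ the equations of the base locus are $s^b(z)+t\,\partial_vs^b(z)=0$, for $s\in W$ and a suitable fibre coordinate $t$. The equations of $g$ sections with independent differentials define a smooth curve $z=-tv+O(t^2)$. On this curve, a section with cubic leading form $C$ gives the equation $2C(v)t^3+O(t^4)=0$. So $b$ is isolated when $C(v)\neq0$, and (2) follows from Lemma \ref{structure}(2).

Since $\phi$ is generically finite, (3) holds on $A$. It then holds on $G_v$ by semicontinuity.

For (4) we use Remark \ref{classical}. If $L$ is very ample, then $R$ is empty. For the type $(2,\dots,2)$, the points of $R$ lie over $A[2]$. In a trivialization which makes the sections even, they have $c=0$. The sections realize all even $2$-jets there, so $J(p)=\langle\Theta,\partial_v\partial_\xi\Theta:\xi\in V\rangle$ has dimension $g+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vectors}]
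The space $J(p)$ contains $\Theta(\pi(p))$ and $\partial_v\Theta(\pi(p))$. These do not both vanish, so $R_0$ is empty. Lemma \ref{basev}(2) gives $\dim R\leq g-1$, which settles the case $r\geq g$. Lemma \ref{basev}(4) settles the case $d_1\geq2$.

We may therefore assume that $d_1=1$ and $1\leq r\leq n:=g-1$. We argue by induction on $g$, and we suppose that the assertion fails for this $r$.

\medskip
\noindent\emph{Step 1: a second rank condition.}
As $\tau$ varies, the sets $R_r$ form an analytic set which is proper over $\HH_g$. By our assumption and semicontinuity, it has an irreducible component $\mathcal Z$ whose fibre over every $\tau$ has dimension at least $r$. By Lemma \ref{basev}(1), the image of the fibre in $\PR(V)$ has dimension at least $r$ for generic $\tau$, and hence for all $\tau$. So the image of $\mathcal Z$ in $\HH_g\times\PR(V)$ has codimension at most $n-r$.

Consider the total differential of $E$, with respect to $\tau$, $v$ and $p$, at a general point of $\mathcal Z$. It kills the tangent space of $\mathcal Z$, and it has rank at most $r$ on the tangent space of $G_v$. These two subspaces span a subspace of codimension at most $n-r$. By semicontinuity,
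\begin{equation}\label{total}
\text{the total differential of $E$ has rank at most $n$ everywhere on $\mathcal Z$.}
\end{equation}

\medskip
\noindent\emph{Step 2: degeneration.}
We use Notation \ref{deg} with $h=1$ and a fixed generic $\tau_B$. Note that $d\geq n+2$. From now on the symbols $v$, $P_v$, $G_v$, $\g$, $E$ and $J$ refer to $B$.

Write a tangent vector to $A$ as $(\varepsilon/2\pi i,v)$, and suppose that $v\neq0$. Put $\gamma=(w,\varepsilon)$, which represents an element of $G_v$. By \eqref{FJ1}, the function $E_A$ attached to this tangent vector is
\begin{equation}\label{EA}
E_A=E(p)+t_+E(p+\gamma)+t_-E(p-\gamma)+\cdots,\qquad p=(z,c_0,c_1).
\end{equation}
At a zero of $E_A$, the space $J_A$ is spanned by the derivatives with respect to $p$ along $\g$, together with $(t_+\partial_{t_+}-t_-\partial_{t_-})E_A$.

Fix $w$, and a linear subspace $\Pi\subseteq\PR^n$ of codimension $r$ which avoids the point $\{v=0\}$. For every $\tau'$ there is a point of $\mathcal Z$ with $[\varepsilon:v]\in\Pi$. Let $\im\tau'\to\infty$, and pass to a convergent subsequence. We obtain $[\varepsilon:v]\in\Pi$ and $p\in P_v$ satisfying one of the following two conditions.
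\begin{itemize}
\item[($\alpha$)] For some $t\neq0$, we have $E(p)+tE(p+\gamma)=0$ and
\[
\dim\langle E(p+\gamma),\ \xi E(p)+t\,\xi E(p+\gamma):\xi\in\g\rangle\leq r.
\]
\item[($\beta$)] We have $E(p)=0$ and, for some $(u_+,u_-)\neq(0,0)$,
\begin{gather*}
\dim\bigl(J(p)+\langle u_+E(p+\gamma)-u_-E(p-\gamma)\rangle\bigr)\leq r,\\
\dim\bigl(J(p)+\langle E(p\pm\gamma),\ u_+\xi E(p+\gamma)-u_-\xi E(p-\gamma):\xi\in\g\rangle\bigr)\leq n.
\end{gather*}
\end{itemize}
Indeed, ($\alpha$) holds if $t_+$ has a non-zero limit. If $t_-$ has a non-zero limit, it holds after replacing $p$ by $p-\gamma$. If both tend to $0$, let $(u_+,u_-)$ be a limit of $(t_+,t_-)/\max|t_\pm|$. The first inequality of ($\beta$) comes from $\dim J_A\leq r$. The second comes from \eqref{total}, applied to the derivatives of \eqref{EA} with respect to $p$, $t_\pm$ and $\gamma$. In both cases we divide by $\max|t_\pm|$ those vectors which tend to zero with $t_\pm$.

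Suppose that ($\alpha$) holds with $p$ at infinity. Then $w$ is the difference of two base points on $B$, or of a double pair in $B\times B$ of rank at most $n$. The type of $B$ is not $(1,2,2)$, because $d\geq n+2$. So Proposition \ref{pairs} excludes this case for generic $w$.

Let $\NN\subseteq\C^n\times\PR^n$ be the set of $(w,[\varepsilon:v])$, with $v\neq0$, for which ($\alpha$) holds with some $p\in G_v$, or ($\beta$) holds with some $p\in P_v$. It is a countable union of locally closed analytic sets. We have shown that it meets $\{w\}\times\Pi$ for generic $w$ and $\Pi$, so
\begin{equation}\label{big}
\dim\NN\geq n+r.
\end{equation}

\medskip
\noindent\emph{Step 3: reduction to a fixed vector.}
Let $\rho(v)$ be the minimum of $\dim J(p)$ over the base points of $\phi_v$, with $\rho(v)=\infty$ if there are none. By induction, the set $\{\rho\leq i\}\subseteq\PR^{n-1}$ has dimension at most $i-1$. For fixed $v$, the element $\gamma$ depends on $n+1$ parameters. Using also Lemma \ref{basev}(2), we see that the following parts of $\NN$ have dimension less than $n+r$, and we discard them:
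\begin{itemize}
\item the part where $\rho(v)<r$, of dimension at most $(r-2)+(n+1)$;
\item if $r=n$, the part where $v$ is not ordinary, of dimension at most $(n-2)+(n+1)$;
\item the part given by ($\alpha$) with $p$ and $p+\gamma$ base points, of dimension at most $n$.
\end{itemize}
In what remains, ($\alpha$) says that $(p,p+\gamma)$ is a double pair of rank at most $r$. Moreover, there are only finitely many base points with $\dim J(p)\leq r$: for $r<n$ this is Lemma \ref{basev}(1), and for $r=n$ the vector $v$ is ordinary.

Let $\NN_v$ be the remaining set of $\gamma$ for a given $v$. To contradict \eqref{big}, it is enough to prove the following two claims.
\begin{itemize}
\item[(i)] If $\rho(v)>r$, then $\dim\NN_v\leq r+1$. If in addition $v$ is ordinary, then $\dim\NN_v\leq r$.
\item[(ii)] If $\rho(v)=r$, then $\dim\NN_v\leq n$.
\end{itemize}

\medskip
\noindent\emph{Step 4: proof of} (i).
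Here ($\beta$) cannot occur. If (i) fails, there is a family $Z\subseteq G_v\times G_v$ of double pairs of rank at most $r$ whose differences in $G_v$ fill a set of dimension $k\geq r+1$, with $k\geq r+2$ if $v$ is not ordinary.

By Lemma \ref{limit}, a point of $\overline Z$ which involves a base point consists of two base points. There are finitely many such points. This is clear if $v$ is ordinary. Otherwise Lemma \ref{tangent} gives $\dim(J(p)+J(p'))\leq n-1$ on $\overline Z$, and Lemma \ref{basev}(1) applies.

Now $\dim Z\geq r+1$ and $\dim a(Z)\geq k-1\geq r$. So a general $r$-dimensional linear section of $\overline Z$ avoids this finite set, and its image under $a$ has dimension $r$. It is a complete family of double pairs of rank at most $r$, which contradicts Proposition \ref{rank}.

\medskip
\noindent\emph{Step 5: proof of} (ii).
Suppose first that ($\beta$) holds for all $\gamma$ in an open set. There are finitely many choices for $p$, so we may assume that $p$ is fixed. Since $\dim J(p)=r$, we have
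\[
u_+E(p+\gamma)-u_-E(p-\gamma)\in J(p).
\]
For general $\gamma$, Lemma \ref{basev}(3) gives $\dim J(p\pm\gamma)\geq n+1$. In particular, neither of the functions $E(p\pm\gamma)$ takes all its values in $J(p)$. So, on a smaller open set, $u_+u_-\neq0$ and $\mu=u_-/u_+$ is a holomorphic function of $\gamma$. Differentiating with respect to $\gamma$, we get
\[
\xi E(p+\gamma)+\mu\,\xi E(p-\gamma)\in J(p)+\langle E(p-\gamma)\rangle .
\]
Hence the space in the second inequality of ($\beta$) contains $J(p+\gamma)$. This contradicts $\dim J(p+\gamma)\geq n+1$.

It remains to exclude a family $Z\subseteq G_v\times G_v$ of double pairs of rank at most $r$ whose differences are dense in $G_v$. Let $S,S'\subseteq P_v$ be the closures of its two projections. By Lemma \ref{tangent} we have $\dim J\leq r$ on $S$ and $S'$. Hence $\dim\phi_v(S)\leq r-1$, and $S,S'$ contain only finitely many base points.

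The tautological bundle is ample, so the fibres of $\phi_v$ on $S$ and $S'$ have dimension at most $1$, and the closure of each contracted curve contains a base point. Thus
\[
n+1\leq\dim Z\leq(r-1)+2\leq n+1.
\]
It follows that $r=n$, and that $S$ is a divisor covered by contracted curves.

Let $p$ tend to a base point $p_0$ along such a curve. Since $\dim J(p_0)=n\geq\dim J(p)$, the space $J(p)$ tends to $J(p_0)$. Therefore the constant line $\langle E(p)\rangle$ lies in $J(p_0)$. As $S$ is irreducible, we get $\phi_v(S)\subseteq\PR J(p_0)$ for a single $p_0$. Since $d\geq n+2$, there are two independent sections $s,s'\in W$ such that
\[
cs+\partial_vs=cs'+\partial_vs'=0\qquad\text{on }S\cap G_v.
\]

By Lemma \ref{basev}(4), the type of $B$ begins with $1$. So the divisors of $s$ and $s'$ have no common component, and $S$ is not the preimage of a divisor of $B$. Hence $S$ dominates $B$, and $\partial_v(s/s')=0$. Since $B$ is simple, $s/s'$ is constant. This contradiction proves (ii), and with it the proposition.
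\end{proof}

\section{Surfaces in a polarization of type $(1,2,2)$}\label{s6}

The exception in Proposition \ref{pairs} really occurs. It comes from the following numerical coincidence.

\begin{lem}\label{96}
Let $(A,L)$ be generic of type $(1,2,2)$, and let $a\in A$ be general. Then every double pair of the form $(x,x+a)$ satisfies $x+a=-x$.
\end{lem}

\begin{proof}
The four equations
\[
u_0\Theta(x)+u_1\Theta(x+a)=0
\]
are given by sections of the tautological line bundle $H$ on the fourfold obtained by projectivizing $L\oplus t_a^*L$. This bundle is ample, and $H^4=4L^3=96$.

The $16$ base points $b$ give the $32$ solutions $(b,[1:0])$ and $(b-a,[0:1])$. They are isolated, because $J(b)+\langle\Theta(b\pm a)\rangle=W^*$. The points with $2x=-a$ give $64$ further solutions. They are isolated too, because the derivatives of the equations there span $J(x)=W^*$.

By the refined B\'ezout inequality \cite[Chapter 12]{Ful}, the $H$-degrees of the irreducible components of the set of solutions add up to at most $96$. So there are no other solutions.
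\end{proof}

\begin{prop}\label{notemb}
For the type $(1,2,2)$, there is a non-empty open subset of $\HH_3\times\PR(W)$ over which $X$ is smooth and $\Phi_X$ is not injective.
\end{prop}

\begin{proof}
We start from the threefolds considered in \cite[Section 4]{Ces}. For $j=1,2,3$, let $C_j=\C/(\tau_j\Z\oplus2\Z)$, with its polarization of degree $2$. The quotient $x_j=\theta_{1/2}(z_j)/\theta_0(z_j)$ is an even function which changes sign under $z_j\mapsto z_j+1$. The product polarization descends to a polarization of type $(1,2,2)$ on
\[
A_0=(C_1\times C_2\times C_3)/\langle(1,1,1)\rangle,
\]
and the associated map is
\[
\phi=[1:x_2x_3:x_1x_3:x_1x_2].
\]
Up to a translation, this is our $(A_{\tau_0},L)$ for some $\tau_0\in\HH_3$.

The involution $\sigma(z)=(-z_1,-z_2,z_3)$ of $A_0$ satisfies $\phi\circ\sigma=\phi$. Let $x^0\in A_0$ be general. Then $\sigma(x^0)\neq\pm x^0$, and $\phi$ is a local isomorphism at $x^0$ and at $\sigma(x^0)$. By the inverse function theorem, $\sigma$ extends to a holomorphic map $\sigma_\tau(x)\in A_\tau$, defined for $(\tau,x)$ near $(\tau_0,x^0)$, such that
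\[
\phi(\sigma_\tau(x))=\phi(x),\qquad \sigma_\tau(x)\neq\pm x.
\]

By Lemma \ref{96}, for generic $\tau$ the image of $x\mapsto\sigma_\tau(x)-x$ contains no open set. Hence $\det(d\sigma_\tau-1)=0$ for generic $\tau$, and by continuity for all $\tau$. The matrix $d\sigma_\tau-1$ has rank $2$ at $\tau_0$, so it has rank exactly $2$ nearby.

Differentiating $\Theta(x)=\lambda\Theta(\sigma_\tau(x))$ shows that $U(x,\sigma_\tau(x))/\langle\Theta(x)\rangle$ is isomorphic to the image of $d\sigma_\tau-1$. So $U(x,\sigma_\tau(x))$ is a hyperplane of $W^*$. It is annihilated by a unique $s(\tau,x)\in\PR(W)$, which depends holomorphically on $(\tau,x)$.

For $\tau=\tau_0$, write this section as $f=b_0+b_1x_2x_3+b_2x_1x_3+b_3x_1x_2$. It is determined by the conditions $f=\partial f/\partial x_1=\partial f/\partial x_2=0$ at $x$, which give
\[
[b_0:b_1:b_2:b_3]=[x_1x_2:-x_1/x_3:-x_2/x_3:1].
\]
This monomial map is a local isomorphism, because its matrix of exponents has determinant $\pm2$. Therefore the image of $(\tau,x)\mapsto(\tau,s(\tau,x))$ contains an open subset of $\HH_3\times\PR(W)$. On a dense open part of this subset the surface $X$ is smooth. By Lemma \ref{criterion}(2), its canonical map identifies $x$ and $\sigma_\tau(x)$.
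\end{proof}

\begin{rmk}\label{gap}
The pairs $(x,\sigma(x))$ persist under every small deformation of $A_0$. According to \cite[Proposition 5.4]{Ces}, they should disappear when $C_1\times C_3$ is deformed and the factor $C_2$ is kept. To see the discrepancy, write the equation of $X$ as $\nu\,\theta_0(z_2)+\nu'\theta_{1/2}(z_2)$, with $\nu,\nu'$ functions of $(z_1,z_3)$. Our two points lie over two different common zeros of $\nu$ and $\nu'$ on the quotient abelian surface. The proof in \cite{Ces} concludes that these zeros must coincide, because the curves $\{\nu=0\}$ and $\{\nu'=0\}$ are not hyperelliptic. However, $\Phi_X$ records only the combination $\theta_0\,d\nu+\theta_{1/2}\,d\nu'$, and this does not determine the canonical image on either curve.
\end{rmk}

\section{The canonical map of a general hypersurface}\label{s7}

The pairs $(A,X)$ of a given type, with $X$ smooth, are parametrized by an irreducible variety. It is a Zariski open condition for $\Phi_X$ to be an embedding. The same holds for the condition of being an immersion which identifies finitely many pairs. So it is enough to check these properties for generic $(\tau,s)$.

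\begin{proof}[Proof of Theorems \ref{main} and \ref{exc}]
Let $d\geq g+1$, and let $(\tau,s)$ be generic. By Lemma \ref{torsion}, $X$ is smooth. We go through the cases of Lemma \ref{criterion}. Recall that a subspace of $W^*$ of dimension $r$ is annihilated by a $\PR^{d-r-1}\subseteq\PR(W)$.

\emph{Tangent vectors.} By Proposition \ref{vectors}, the sections which annihilate $J(p)$ for some $p\in R$ form a subset of $\PR(W)$ of dimension at most $(r-1)+(d-r-1)=d-2$. Hence $\Phi_X$ is an immersion.

\emph{Pairs of base points.} Let $b\neq b'$ be base points. By Lemma \ref{structure}(1) there is $s_0$ with $ds_0(b)=0$ and $ds_0(b')\neq0$. Choose $s_1$ such that $ds_1(b)$ and $ds_0(b')$ are independent. For small $t\neq0$, the differentials of $s_0+ts_1$ at $b$ and $b'$ are independent. The same then holds for $s$, so $\Phi_X(b)\neq\Phi_X(b')$.

\emph{Pairs with torsion difference.} If $\Phi_X(x)=\Phi_X(x+a)$, then $X$ is tangent to $X-a$ at $x$. By Lemma \ref{torsion}, $a$ is not a non-zero torsion point.

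\emph{The other double pairs.} Consider the set of triples $(x,y,[s])$ such that $(x,y)$ is a double pair with non-torsion difference and $s$ annihilates $U(x,y)$. If the type is not $(1,2,2)$, Proposition \ref{pairs} shows that this set has dimension at most $d-2$. So it does not dominate $\PR(W)$, and $\Phi_X$ is an embedding. For the type $(1,2,2)$ it has dimension at most $d-1$, so $\Phi_X$ identifies only finitely many pairs.

For the type $(1,2,2)$, the Zariski open set where $\Phi_X$ is an embedding misses the open set of Proposition \ref{notemb}. It is therefore empty, and Theorem \ref{exc} follows.

Finally, let $g\geq3$ and $d\leq g$. We recall the argument of \cite{CC} which excludes an embedding. If $\Phi_X$ embeds $X$ in $\PR^{d+g-2}\subseteq\PR^{2g-2}$, the normal bundle in $\PR^{2g-2}$ has total Chern class $(1+K_X)^{2g}$. Since $K_X^{g-1}=g!\,d$, the self-intersection formula gives
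\[
g!\,d=\binom{2g}{g-1}.
\]
For $g=3,4,5,6$ the right-hand side equals $15,56,210,792$, and it is not divisible by $g!$. For $g\geq7$ it is smaller than $g!$. This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[AM]{AM} A. Andreotti and A. L. Mayer, On period relations for abelian integrals on algebraic curves. \emph{Ann. Scuola Norm. Sup. Pisa} 21 (1967), 189--238.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}. Springer, 1985.

\bibitem[BL]{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, second edition. Springer, 2004.

\bibitem[Bo]{Bott} R. Bott, On a topological obstruction to integrability. In \emph{Global Analysis}, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970, 127--131.

\bibitem[Ca]{Cat} F. Catanese, General birationality and hyperelliptic theta divisors. \emph{Ann. Mat. Pura Appl.} (2024), doi:10.1007/s10231-024-01473-9.

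\bibitem[CC]{CC} F. Catanese and L. Cesarano, Canonical maps of general hypersurfaces in Abelian varieties. \emph{Electron. Res. Arch.} 29 (2021), 4315--4325.

\bibitem[CS]{CS} F. Catanese and F.-O. Schreyer, Canonical projections of irregular algebraic surfaces. In \emph{Algebraic geometry}, de Gruyter, 2002, 79--116.

\bibitem[Ce]{Ces} L. Cesarano, Very ampleness of the canonical bundle of surfaces of type $(1,2,2)$ on abelian threefolds. arXiv:1808.05302.

\bibitem[DHS]{DHS} O. Debarre, K. Hulek and J. Spandaw, Very ample linear systems on abelian varieties. \emph{Math. Ann.} 300 (1994), 181--202.

\bibitem[Fu]{Ful} W. Fulton, \emph{Intersection theory}, second edition. Springer, 1998.

\bibitem[NR]{NR} D. S. Nagaraj and S. Ramanan, Polarisations of type $(1,2,\dots,2)$ on abelian varieties. \emph{Duke Math. J.} 80 (1995), 157--194.

\bibitem[Vo]{Vor} G. Voronoi, Nouvelles applications des param\`etres continus \`a la th\'eorie des formes quadratiques. Deuxi\`eme m\'emoire. \emph{J. Reine Angew. Math.} 134 (1908), 198--287, and 136 (1909), 67--181.

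\end{thebibliography}

\end{document}
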